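# Power-law excitation energies in the ground state of random RNA

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a rigorous lower bound on the energy of large excitations of RNA secondary structures at $T=0$. It holds for any sequence and any loop energies, provided the bond energies contain independent Gaussian or exponential noise. In a chain of $N$ bases, opening the $h$ ground state bonds that separate two positions typically costs at least $\exp[\gamma\ln^3h/\ln^2N]$, up to a logarithmic factor, with a universal $\gamma>0$. The proposed $\ln N$ and $\ln^2N$ laws for the pinching energy are therefore incompatible with a typical height that grows as a power of $N$. A similar roughness condition implies that the $\epsilon$-coupling exponent $\theta$ is strictly positive. For perfectly paired two-letter sequences we prove this condition, and obtain $\theta>0$ without any assumption.

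## Introduction

Whether the glass phase of random RNA is governed by power-law or by marginal excitations is an old question. Krzakala, Mézard and Müller [1] repelled the molecule from its ground state and found numerically an energy scale $N^\theta$ with $\theta\approx0.23$, but they could not exclude $\theta=0$. The same method later gave $\theta\approx0.33$ [2] and $\theta\approx0.23$ [3], although a power of $\ln N$ also fits the data of [2] fairly well. Studies of the pinching energy came to the opposite conclusion: Bundschuh and Hwa [4] favoured growth as $\ln N$, and Hui and Tang [5] as $\ln^2N$. The geometry of the ground state is much less controversial. Its mean height is measured to grow as $N^{0.67}$ [4–6], and field theory gives an exponent close to $0.64$ [7]. Rigorous work on random sequences has treated the extensive part of the energy [8]. We know of no proof that $\theta>0$ in these models.

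In this paper we show that the geometry constrains the energy. We condition on the ladder of ground state bonds between two positions, so that the energies of its rungs form a one-dimensional system with linear constraints. A counting argument shows that this system can be cut anywhere at an entropic cost $O(\ln N)$. We then prove that, on every length scale, either the fluctuations of the ladder energy grow or a large amount of this entropy is used up. The second alternative is obtained by comparing minima over neighbouring blocks, an idea borrowed from Dekking and Host's work on branching random walks [9].

The outcome is the inequality (2) below, which involves no scaling hypothesis. It covers the Gaussian models of [2,4] and the exponential model of [5]. In these models the pinching energy grows at least as a power of $N$ if and only if the typical height does. For these ensembles we do not prove the growth of the height, so $\theta>0$ remains conditional on it. For perfectly paired two-letter sequences the proof of $\theta>0$ is complete.

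## The model

A secondary structure $\mathcal S$ is a set of non-crossing bonds between the bases $1,\dots,N$, each base being used at most once. The bonds divide the arch diagram into loops, including the exterior one. We take

$$H(\mathcal S)=\sum_{\text{loops }\ell\text{ of }\mathcal S}E(\ell)-\sum_{b\in\mathcal S}w_b . \tag{1}$$

Here $E(\ell)\in\mathbb R\cup\{+\infty\}$ is an arbitrary function of the sequence and of the bonds and unpaired bases bounding $\ell$. This includes sequence-dependent pairing energies, stacking and a minimal hairpin length. We only require that some structure has finite energy.

The $w_b$ are independent, and either all standard Gaussian or all exponential with mean one. Energies are thus measured in units of the noise. Almost surely all finite energies are distinct, and we write $\mathcal S_0$ for the ground state. The symbol $P$ and the overbar refer to the disorder, and $C$ denotes constants independent of $N$.

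We use one property of (1): once a bond is imposed, the parts of the structure on its two sides can be optimized independently.

Label the gaps of the chain by $g=0,\dots,N$. The *rungs* between two gaps $g,g'$ are the bonds of $\mathcal S_0$ that enclose exactly one of them. Their number $h(g,g')$ is the ladder distance, and $h(0,g)$ is the usual height of the mountain diagram. The energy needed to open the ladder is

$$\Gamma(g,g')=\min\{H(\mathcal S)-H(\mathcal S_0):\ \mathcal S\text{ contains none of these rungs}\}.$$

All rearrangements are allowed in this minimum, including the formation of a new ladder.

**Theorem 1.** *There are universal constants $\gamma\in(0,1]$ and $C$ such that, for every sequence, all loop energies, all gaps $g,g'$, all $5\le m\le N$ and all $t>0$,*

$$P\big[h(g,g')\ge m,\ \Gamma(g,g')\le t\big]\le C\,t\,\ln N\,\exp\!\Big(-\gamma\frac{\ln^3m}{\ln^2N}\Big)+\frac2N . \tag{2}$$

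Since the constants are universal, (2) can also be averaged over random sequences. The proof occupies the next two sections and uses three standard facts.

- **(a)** Marginals of log-concave functions are log-concave [10].
- **(b)** A log-concave density on $\mathbb R$ with standard deviation $\sigma$ has its maximum between $1/(\sqrt{12}\,\sigma)$ and $1/\sigma$ [11].
- **(c)** Suppose a density satisfies $f(z\vee z')f(z\wedge z')\ge f(z)f(z')$. Then increasing events are positively correlated, and the law conditioned on one coordinate is stochastically increasing in that coordinate [12,13]. The hypothesis holds for any product of log-concave functions of single coordinates and of differences of two coordinates.

## Excitations of a ladder

Fix a list $\pi=(b_1,\dots,b_M)$ of compatible bonds separating $g$ from $g'$, ordered from $g$ to $g'$. Fix also the noise on all other bonds, and put

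$$x_i=w_{b_i},\qquad y_v=x_1+\dots+x_v,\qquad X=y_M .$$

The lowest structure $\mathcal S_\pi$ containing $\pi$ does not depend on $x$. We call $\pi$ *admissible* if $\mathcal S_\pi$ has finite energy and contains no further bond separating $g$ from $g'$.

Consider the lowest structure that lacks the bonds $b_i$ with $i\in(u,v]$ and keeps the other bonds of $\pi$. Its energy exceeds that of $\mathcal S_\pi$ by $s_{uv}=y_v-y_u-c_{uv}$, where $c_{uv}\in[-\infty,\infty)$ does not depend on $x$. If the missing bonds form several intervals separated by retained bonds, their costs add. Hence $\pi$ is the list of rungs of $\mathcal S_0$ exactly when it is admissible and

$$s_{uv}=y_v-y_u-c_{uv}\ge0\qquad(0\le u<v\le M). \tag{3}$$

Conditionally on the list of rungs and on the noise elsewhere, $x$ therefore follows its product law conditioned on (3). We call this log-concave law $\mu$ and write $\langle\cdot\rangle$ for its averages. Since $\Gamma=X-c_{0M}$, facts (a) and (b) give

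$$\mu(\Gamma\le t)\le t/\sqrt{\mathrm{Var}_\mu X}. \tag{4}$$

To bound the variance we need to know that the ladder can be cut cheaply. Say that the constraint $(u,v)$ *straddles* $a$ if $u<a<v$. Under the product law, let $Z$ be the probability of (3), and let $Z_a$ be the probability of the constraints that do not straddle $a$. Note that $Z_M=Z$.

Given the noise off $\pi$, an admissible list occurs with probability $Z$. Thus $\overline{\sum_{1\le a<M}Z_a/Z}$ is at most the mean number of pairs $(\pi,a)$ for which $\pi$ is admissible and all constraints not straddling $a$ hold.

For given noise, such a pair is determined by the single bond $b_{a+1}$. Indeed, the constraints with $v\le a$ say that $\mathcal S_\pi$ is the lowest structure containing $b_{a+1},\dots,b_M$. On the $g$ side of $b_{a+1}$ it therefore agrees with the lowest structure containing $b_{a+1}$, and this fixes $b_1,\dots,b_a$. In the same way, the constraints with $u\ge a$ show that $b_a$ fixes the rest of the list. Consequently

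$$\overline{\textstyle\sum_{1\le a<M}Z_a/Z}\le N^2 .$$

Next let $W=\max_b w_b^+$, where $w^+=\max(w,0)$. Then $\overline{e^{W/2}}\le N^2$. By the inequalities of Jensen and Markov, with probability at least $1-2/N$ we have both

$$\max_a\ln(Z_a/Z)\le3\ln N\qquad\text{and}\qquad\langle W\rangle\le6\ln N. \tag{5}$$

## Fluctuations of the ladder energy

In this section the $c_{uv}$ are fixed and all probabilities refer to $\mu$. We assume that $M\ge5^n$, and that $\ln(Z_a/Z)\le L$ for all $a$, where $L\ge n\ge1$. Divide $(0,5^n]$ into five equal intervals, and repeat down to single sites. We call these intervals *blocks*. The children of a block $B$ are $B_1,\dots,B_5$, from left to right.

We follow two quantities through this hierarchy. For a set $B$, let $\mathcal G_B$ be the $\sigma$-field generated by the $x_i$ with $i\notin B$. The first quantity is the conditional variance $V_B=\mathrm{Var}(X|\mathcal G_B)$. Given the other variables, $x_i$ follows the noise law restricted to some half-line $[\tau,\infty)$ with $\tau\le x_i$. For both kinds of noise this density is at most $1+\tau^+$. By (b),

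$$V_{\{i\}}\ge\frac1{12(1+x_i^+)^2}. \tag{6}$$

The law of total variance gives $\langle V_{B_k}|\mathcal G_B\rangle\le V_B$. Together with (6) and Jensen's inequality, this shows that every term of

$$D(B)=\sum_{k=1}^5\big\langle\ln(V_B/V_{B_k})\big\rangle$$

is finite and non-negative.

The second quantity measures the cost of a cut. For an interval $J=(j_-,j_+]$, define the slack of the constraints that overhang it,

$$s_J=\min\{s_{uv}:u<j_-,\ v>j_+\},$$

with $\min\emptyset=\infty$. Let $\nu_a$ be the product law of $(x_i)_{i>a}$, conditioned on the constraints with $u\ge a$. With $x_1,\dots,x_a$ held fixed, put

$$F_J(a)=-\ln\nu_a(s_J\ge0),\qquad \Phi_J=\min_{a\in J}F_J(a)\ge0 .$$

Shrinking $J$ adds constraints and restricts the minimum, so it can only increase $\Phi_J$. Hence every term of

$$G(B)=\sum_{k=1}^5\langle\Phi_{B_k}-\Phi_B\rangle$$

is non-negative.

To bound $\Phi_J$, let $e^{-F(a)}$ be the $\nu_a$-probability of all constraints straddling $a$. Then $F_J(a)\le F(a)$ for $a\in J$. The marginal of $x_1,\dots,x_a$ under $\mu$ has density $e^{-F(a)}Z_a/Z$ with respect to the product law conditioned on the constraints with $v\le a$. Thus $\langle e^{F(a)}\rangle\le Z_a/Z$, and

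$$0\le\langle\Phi_J\rangle\le L. \tag{7}$$

The two quantities cannot both be nearly constant across a generation of blocks.

**Lemma.** *There are universal $c_0,\delta_0>0$ such that, for $0<\delta\le\delta_0$, the bound $D(B)\le\delta$ implies $G(B)\ge c_0/\sqrt\delta$.*

*Proof.* Set $\eta=1/60$ and $\kappa=8\sqrt{\delta/\eta}$, and take $\delta_0$ small in terms of $\eta$. Write $V=V_B$, $\mathcal G_k=\mathcal G_{B_k}$, $\mathcal G_{jk}=\mathcal G_{B_j\cup B_k}$ and $X_k=\sum_{i\in B_k}x_i$.

*Step 1: two children exchange energies much larger than $\sqrt V$.* Fix $j\ne k$. Let $U=\mathrm{Var}(X|\mathcal G_{jk})$ and $U_k=\mathrm{Var}(\langle X|\mathcal G_k\rangle|\mathcal G_{jk})$, and define $U_j$ likewise. Then

$$U=U_k+\langle V_{B_k}|\mathcal G_{jk}\rangle,\qquad\langle U|\mathcal G_B\rangle\le V .$$

Using $1-r\le-\ln r$ and Jensen's inequality, we obtain

$$\langle U_k/V\rangle\le\delta,\qquad\langle U_j/V\rangle\le\delta,\qquad\big\langle U/V-1-\ln(U/V)\big\rangle\le\delta .$$

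So, outside an event of probability $2\eta+6\delta\le3\eta$, we have $U_j,U_k\le\delta V/\eta$ and $V/2\le U\le2V$.

Given $\mathcal G_{jk}$, the variable $X$ equals $X_j+X_k$ plus a constant. Moreover $X_j$ is $\mathcal G_k$-measurable and $X_k$ is $\mathcal G_j$-measurable. If $\sigma$ is the conditional standard deviation of $X_j$, that of $X_k$ is at most $\sigma+\sqrt U$. Therefore

$$U=\mathrm{Cov}(X,X_j|\mathcal G_{jk})+\mathrm{Cov}(X,X_k|\mathcal G_{jk})\le\big(\sqrt{U_k}+\sqrt{U_j}\big)\big(\sigma+\sqrt U\big).$$

For small $\delta$ this forces $\sigma\ge\sqrt V/\kappa$. By (a) and (b), with probability at least $1-3\eta$,

$$\text{the density of }X_j\text{ given }\mathcal G_{jk}\text{ is at most }\kappa/\sqrt V. \tag{8}$$

*Step 2: the long constraints have slack of order at most $\sqrt V$.* Let $J=B_2\cup B_3\cup B_4$ and $\lambda=2\sqrt V/\eta$. The constraints entering $s_J$ are exactly those whose interval meets both $B_1$ and $B_5$.

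Given $\mathcal G_{15}$, let $f$ be the product law on $B_1$ conditioned on the constraints that meet $B_1$ but not $B_5$. Given $\mathcal G_1$, the variables in $B_1$ have the law $f(\cdot\,|s_J\ge0)$. The density $p$ of $X_1$ under $f$ is log-concave, with support a half-line starting at some $z_0\ge-\infty$. Hence $R(z)=p(z+\lambda)/p(z)$ is non-increasing for $z>z_0$.

Put $\rho_r(z)=f(s_J\ge r\,|X_1=z)$. The slack $s_J$ is a minimum of suffix sums of $B_1$ plus $\mathcal G_1$-measurable terms. Under $f$, fact (c) applies both to the suffix sums and to the prefix sums. When $X_1$ is raised by $\lambda$, the suffix sums therefore increase stochastically. Since the prefix sums increase too, the suffix sums minus $X_1$ decrease stochastically. Thus, for $z>z_0$,

$$\rho_\lambda(z+\lambda)\le\rho_0(z)\le\rho_0(z+\lambda). \tag{9}$$

Define the $\mathcal G_{15}$-measurable level $z_*=\inf\{z>z_0:R(z)\le2\eta\}$. We distinguish three ranges of $X_1$.

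First, by Chebyshev's inequality, $|X-\langle X|\mathcal G_B\rangle|\le\lambda/2$ with probability at least $1-\eta^2$. This event has the form $X_1\in[z_1,z_1+\lambda]$, with $z_1$ measurable with respect to $\mathcal G_1$. Let $\tilde p\propto p\rho_0$ be the density of $X_1$ given $\mathcal G_1$. With probability at least $1-\eta$, it gives mass at least $1-\eta$ to that interval. By (9), $\tilde p(z+\lambda)\ge R(z)\tilde p(z)$. Integrating over the interval then gives $\eta\ge(1-\eta)R(z_1+\lambda)$, so that $z_*\le z_1+\lambda$. It follows that $\mu(X_1<z_*-\lambda)\le2\eta$.

Second, (8) gives $\mu(|X_1-z_*|\le\lambda)\le3\eta+4\kappa/\eta\le4\eta$.

Third, by (9),

$$\mu(s_J\ge\lambda,\ X_1>z_*+\lambda\,|\,\mathcal G_1)=\frac{\int_{z>z_*}p(z+\lambda)\rho_\lambda(z+\lambda)\,dz}{\int p(z)\rho_0(z)\,dz}\le2\eta .$$

Altogether $\mu(s_J\ge\lambda)\le8\eta$. In particular $s_J$ is finite, and it has no atoms.

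Since $s_J$ is concave in $x$, the function $\Psi(r)=\mu(s_J\ge r)$ is log-concave by (a), and $\Psi(0)=1$. Choose the number $r_0$ with $\Psi(r_0)=\eta$. Then $\Psi(\eta^2r_0)\ge\eta^{\eta^2}\ge1-\eta$. With probability at least $1-9\eta$ we thus have $\eta^2r_0\le s_J<\lambda$, and hence

$$r_0\le2\sqrt V/\eta^3 . \tag{10}$$

*Step 3: the exchanges of Step 1 change the cost of a cut.* For $a\in J$, the cost $F_J(a)$ depends only on $y_a$ and on the $y_u$ with $u<j_-$. It is non-increasing in $y_a$. Lowering $y_a$ by $r_0$ raises it by $-\ln\nu_a(s_J\ge r_0\,|s_J\ge0)$.

Fact (c) applies to $(y_v)_{v>a}$ under $\nu_a(\cdot\,|s_J\ge0)$. The remaining constraints straddling $a$ form an increasing event, and imposing them yields $\mu(\cdot\,|x_1,\dots,x_a)$. Therefore

$$\nu_a(s_J\ge r_0\,|s_J\ge0)\le\mu(s_J\ge r_0\,|x_1,\dots,x_a).$$

The right-hand side is a martingale in $a$ with mean $\eta$. By Doob's inequality it stays below $1/e$ for all $a$ with probability at least $1-3\eta$.

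Let $A_k=\min_{a\in B_k}F_J(a)$ for $k=2,4$. Given $\mathcal G_{35}$, the value $A_2$ is fixed, while $A_4=\varphi(X_3)$ for a fixed non-increasing function $\varphi$. On the event supplied by Doob's inequality, $\varphi(X_3-r_0)\ge\varphi(X_3)+1$.

For $K>0$, consider the set of $z$ with $|\varphi(z)-A_2|\le K$ and $\varphi(z-r_0)\ge\varphi(z)+1$. It meets every arithmetic progression of step $r_0$ in at most $2K+1$ points, so its length is at most $(2K+1)r_0$. With (8) and (10) we find

$$\mu(|A_4-A_2|\le K)\le15\eta+2(2K+1)\kappa/\eta^3 .$$

For $K=\eta^3/(32\kappa)$ and small $\delta$, this is at most $1/2$.

Finally $\Phi_B\le\Phi_J\le\min(A_2,A_4)$, whereas $\Phi_{B_k}\ge A_k$. Hence $G(B)\ge\langle|A_4-A_2|\rangle\ge K/2=c_0/\sqrt\delta$. ∎

By the lemma, for every $\delta\le\delta_0$ and every block that is not a single site,

$$1\le D(B)/\delta+\sqrt\delta\,G(B)/c_0 .$$

Average this over the blocks of each generation and sum over the $n$ generations. Both sums telescope. We use (7), together with $\langle\ln V_{(0,5^n]}\rangle\le\ln\mathrm{Var}_\mu X$, to obtain

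$$n\le\frac5\delta\Big[\ln\mathrm{Var}_\mu X-5^{-n}\sum_{i\le5^n}\langle\ln V_{\{i\}}\rangle\Big]+\frac{5\sqrt\delta\,L}{c_0}.$$

Choose $\sqrt\delta=c_1n/L$ with $c_1=\min(c_0/10,\sqrt{\delta_0})$. The last term is then at most $n/2$, and (6) gives

$$\mathrm{Var}_\mu X\ \ge\ \frac{\exp\big(c_1^2n^3/10L^2\big)}{12\,(1+\langle W\rangle)^2}. \tag{11}$$

When $h\ge m$ and (5) holds, we may take $n=\lfloor\log_5m\rfloor$ and $L=3\ln N$. Inserting (11) into (4) proves Theorem 1.

## Pinching at $T=0$

Let $\Delta_N$ be the energy cost of forbidding all bonds between the two halves of the chain, as in [5]. Let $h_N=h(0,\lfloor N/2\rfloor)$ be the height at the midpoint. A pinched structure contains none of these rungs, so $\Delta_N\ge\Gamma(0,\lfloor N/2\rfloor)$. Taking $m=N^\zeta$ and $t=N^\beta$ in (2) gives

$$P[\Delta_N>N^\beta]\ \ge\ P[h_N\ge N^\zeta]-o(1)\qquad\text{for all }0<\zeta\le1,\ \beta<\gamma\zeta^3. \tag{12}$$

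Thus $\overline{\Delta_N}$ grows at least as a power of $N$ as soon as the height does so with non-vanishing probability.

The converse holds when the energy is a sum over bonds whose sequence-dependent part is bounded below. Deleting the rungs then gives $\Delta_N\le(W+C)h_N$, and $W\le6\ln N$ with high probability.

We can also read off what a marginal law would require. Suppose $\overline{\Delta_N}=O(\ln^AN)$ for some $A>0$. Apply Markov's inequality and (2) with $t=\ln^{A+1}N$. With probability tending to one,

$$h_N\le\exp\big[C(\ln N)^{2/3}(\ln\ln N)^{1/3}\big]. \tag{13}$$

In the Gaussian model of [4] and the exponential model of [5], the laws $\ln N$ and $\ln^2N$ can therefore hold asymptotically at $T=0$ only if the typical height is smaller than every power of $N$.

## Response to $\epsilon$-coupling

Let $q(\mathcal S,\mathcal S_0)$ be the fraction of bases that have the same partner, or no partner, in both structures. The method of [1] minimizes $H(\mathcal S)+\epsilon q(\mathcal S,\mathcal S_0)$. The minimizer $\mathcal S_\epsilon$ lies at most $\epsilon$ above the ground state. We define

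$$\theta=\sup\big\{\alpha:\ \overline{1-q(\mathcal S_\epsilon,\mathcal S_0)}\to0\ \text{ for }\epsilon=N^\alpha\big\}.$$

This agrees with the exponent of [1,2] whenever their scaling in $\epsilon/N^\theta$ holds.

We call an ensemble *rough* if, for some $0<\zeta\le1$ and independent uniform gaps $g,g'$,

$$P[h(g,g')<N^\zeta]\le CN^{-\zeta}. \tag{14}$$

Here $\zeta$ may be arbitrarily small. It need not be the true roughness exponent.

**Theorem 2.** *If (14) holds and $0<\beta<\gamma\zeta^3$, then*

$$\overline{\max\big\{1-q(\mathcal S,\mathcal S_0):\ H(\mathcal S)-H(\mathcal S_0)\le N^{\beta/4}\big\}}\le CN^{-\beta/6}\ln N. \tag{15}$$

*In particular $\theta\ge\gamma\zeta^3/4>0$.*

*Proof.* Put $t=N^{\beta/4}$ and $r=N^{-\beta/6}$, and let $N$ be large. Let $Q$ be the number of ordered pairs of gaps with $\Gamma(g,g')\le t$. By (2) and (14), $\overline Q\le CtN^{2-\beta}$.

Take any $\mathcal S$ within energy $t$ of $\mathcal S_0$. The common bonds of the two structures cut the diagram into regions, the $k$-th of which contains $N_k$ gaps. Changing $\mathcal S_0$ into $\mathcal S$ in region $k$ alone costs an energy $E_k\ge0$, and $\sum_kE_k\le t$.

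Two gaps in the same region are separated by no common bond, so they have $\Gamma\le t$. Hence $\sum_kN_k^2\le Q$. At most $t/r$ regions have $E_k>r$. By the Cauchy–Schwarz inequality they contain at most $\sqrt{Qt/r}$ gaps, and thus at most that many modified bases.

For the other regions, let $\tau_b$ be the value of $w_b$ above which $b$ belongs to the ground state. It depends only on the noise on the other bonds. In a region with $E_k\le r$, every bond that is added or removed satisfies $|w_b-\tau_b|\le r$. Let $Q'$ be the total number of bonds with this property.

If $\tau_b\le4\ln N$, the noise density on $[\tau_b-r,\tau_b+r]$ is at most $C\ln N\,P[w_b>\tau_b\,|\,\tau_b]$. If $\tau_b>4\ln N$, that interval has probability at most $CN^{-4}$. Summing over $b$ and using $|\mathcal S_0|\le N/2$ gives $\overline{Q'}\le CrN\ln N$.

Every such $\mathcal S$ satisfies $N(1-q)\le2Q'+\sqrt{Qt/r}$. The left-hand side of (15) is therefore at most $Cr\ln N+CtN^{-\beta/2}r^{-1/2}$, which is the claimed bound. ∎

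## $\epsilon$-coupling in the perfectly paired case

Roughness can be proved when a conservation law forces long bonds. Let $N$ be even, and draw the sequence uniformly among those with $N/2$ letters $A$ and $N/2$ letters $B$. Allow exactly the structures in which every base is paired with one of the other kind, including pairs of neighbours. Such structures exist, since one can repeatedly pair and remove two unlike neighbours. Their loop energies may take any finite values.

With vanishing loop energies, this is the weak-noise limit of the two-letter model of [1], taken with balanced sequences, minimal bond length $s=1$, and Gaussian or exponential noise. The sequence alone is then unfrustrated [4], and the competition between structures comes from the noise.

Every excess letter between $g$ and $g'$ must be paired outside that segment. Hence $h(g,g')\ge|n_A-n_B|$, where $n_A$ and $n_B$ count the letters in the segment.

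For a segment of length $0<l<N$, the number $n_A$ is hypergeometric with variance $l(N-l)/[4(N-1)]$. By Stirling's formula its point probabilities are at most $C\sqrt{N/[l(N-l)]}$. Each length occurs with probability at most $2/N$, so

$$P[h(g,g')<N^{1/4}]\le\frac4N+\frac{CN^{1/4}}N\sum_{l=1}^{N-1}\sqrt{\frac N{l(N-l)}}\le CN^{-1/4}.$$

This is (14) with $\zeta=1/4$. Theorem 2 now gives an unconditional result.

**Theorem 3.** *In the perfectly paired two-letter model, (15) holds for every $0<\beta<\gamma/64$, and $\theta\ge\gamma/256>0$.*

## Conclusion

We have proved that a ground state ladder whose length is a power of $N$ costs a power of $N$ to open, whatever the sequence and the loop energies. A rough ground state therefore cannot be marginal. This excludes, for every rough ensemble of the form (1), the scenario $\theta=0$ left open in [1], and it establishes $\theta>0$ outright for perfectly paired two-letter sequences.

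For the ensembles simulated in [2,4,5], the question is reduced to the growth of the typical ladder distance. The measured mean height supports this growth, but we have not proved it. Our constant $\gamma$ is very small and does not distinguish $\theta\approx0.23$ from $\theta=1/3$. The argument is also restricted to $T=0$, and it does not cover the bounded uniform noise used in [1], for which (6) fails.
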